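\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\co}{\operatorname{co}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Dp}{D^-_{pr}}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title[A criterion for the generation of singularities]{A necessary and sufficient condition for the generation of singularities for Hamilton-Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the points of a Lipschitz initial datum from which a singular generalized characteristic starts, when the Hamiltonian is quadratic in the gradient at the point considered. The criterion is a square-summability condition on planes which almost support the graph of the datum. It completes a theorem of Albano, Cannarsa and Sinestrari, which covers the points with empty proximal subdifferential. For general strictly convex Hamiltonians we give a sufficient condition, which is necessary in dimension one, and we classify the data with a square-Dini tangent cone.
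\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Given an open set $\Omega\subset\R^n$ and $T>0$, we consider a viscosity solution $u$, locally Lipschitz on $[0,T[\times\Omega$, of
\begin{equation}\label{cp}
\begin{cases}
\partial_tu+H(t,x,D_xu)=0&\text{in }]0,T[\times\Omega,\\
u(0,\cdot)=u_0&\text{in }\Omega.
\end{cases}
\end{equation}
Two hypotheses are in force throughout.\medskip

\noindent{\bf (H)} $H\in C^2([0,T]\times\Omega\times\R^n)$, and $D_{pp}H$ is everywhere positive definite.\smallskip

\noindent{\bf (U$_0$)} $u_0\in\Lip_{loc}(\Omega)$.\medskip

For $t>0$ the solution is locally semiconcave. Its singularities, that is, its points of nondifferentiability, propagate locally along {\em generalized characteristics} \cite{AC,CY,Y}. These are the Lipschitz solutions of
\begin{equation}\label{gc}
\dot\gamma(t)\in\co D_pH\big(t,\gamma(t),D^+_xu(t,\gamma(t))\big)\qquad\text{for a.e. }t.
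\end{equation}
The propagation is global for Hamiltonians of the form
\begin{equation}\label{mech}
H(t,x,p)=\tfrac12A(t,x)p\cdot p+V(t,x),
\end{equation}
see \cite{A}. By a {\em singular characteristic starting from $y_0$} we mean a generalized characteristic $\gamma:[0,\tau]\to\Omega$, $\tau>0$, such that $\gamma(0)=y_0$ and $(t,\gamma(t))$ is singular for every $t\in]0,\tau]$. Albano, Cannarsa and Sinestrari \cite{ACS} posed the following problem.\medskip

{\bf (Q):} decide, from the behaviour of $u_0$ near $y_0$, whether a singular characteristic starts from $y_0$.\medskip

We normalize $y_0=0$ and $u_0(0)=0$. We write $D^-$ and $\Dp$ for the Fr\'echet and proximal subdifferentials of $u_0$ at $0$. Thus $p\in D^-$ if $u_0(y)\ge p\cdot y-o(|y|)$, and $p\in\Dp$ if $u_0(y)\ge p\cdot y-O(|y|^2)$.

For the Hamiltonians \eqref{mech}, it is proved in \cite[Theorems 6 and 7]{ACS} that $\Dp=\emptyset$ if and only if {\em all} generalized characteristics from $0$ are singular. In particular, one exists in that case. When $\Dp\ne\emptyset$, the examples of \cite{ACS} show that both answers to (Q) occur, and the general results there concern only the closure of the singular set.

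Later work on general convex Hamiltonians also starts from cut points, that is, from points with empty proximal subdifferential. Generalized characteristics issuing from them remain in the cut locus \cite{CCHW,CCHWe}. The intrinsic arcs of \cite{CC,CCS} issuing from them are singular, but need not be Lipschitz \cite{CCS}. The closest result we know for $\Dp\neq\emptyset$ is the classification of initial waves for scalar conservation laws by Cao, Chen and Yang \cite{CCY}, which corresponds to $n=1$ and $H=H(p)$. In higher dimension, subdifferentials do not suffice to answer (Q).

\begin{example}\label{e1}
Let $n=2$, $H=|p|^2/2$, $a>0$ and, near the origin,
$$
u_0(y)=\Big(|y_1|-\int_0^{|y_2|}|\log r|^{-a}\,dr\Big)_+ .
$$
For every $a$ we have $\Dp=\{0\}$ and $D^-=[-1,1]\times\{0\}$, and the directional derivative at $0$ is $|y_1|$. Yet a singular characteristic starts from $0$ if and only if $a>1/2$, see Example \ref{cusp}.
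\end{example}

Our main result answers (Q) for every Lipschitz datum, in every dimension, whenever $H_0:=H(0,0,\cdot)$ is a quadratic polynomial. This includes \eqref{mech}. Let $A=D^2H_0$ and $r_k=2^{-k}$. We call $(p_k)_{k\ge k_0}\subset\R^n$ a {\em rolling sequence} if there are $\ep_k>0$ with $\sum\ep_k^2<\infty$ such that
\begin{gather}
u_0(y)\ge p_k\cdot y-\ep_kr_k\qquad\text{for }|y|\le r_k,\tag{R1}\\
A(p_{k+1}-p_k)\in\frac{\ep_k}{r_k}\co Z_k,\tag{R2}
\end{gather}
where $Z_k=\{y:|y|\le r_k,\ u_0(y)\le p_k\cdot y+\ep_kr_k\}$. In words, the plane of slope $p_k$ almost supports the graph at scale $r_k$, and it is tilted only in the direction of points where it almost touches the graph. Theorems \ref{suff} and \ref{main} give the following criterion.\medskip

{\em If $H_0$ is quadratic, a singular characteristic starts from $0$ if and only if $\Dp$ is empty or some rolling sequence does not converge to a point of $\Dp$.}\medskip

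The matrix $A$ cannot be eliminated from the criterion: in Example \ref{spiral}, one datum gives opposite answers for two quadratic Hamiltonians with constant coefficients.

For arbitrary Hamiltonians satisfying (H), Theorem \ref{suff} produces singular characteristics with prescribed initial velocity. It implies that one exists whenever $\Dp$ is empty or is not closed. We also study the simple condition\medskip

{\bf (S)} $\Dp=\emptyset$ or $\Dp\ne D^-$.\medskip

\noindent It answers (Q) for all $H$ and $u_0$ if $n=1$ (Theorem \ref{simple}); for $H=H(p)$ this is the situation of \cite{CCY}. In any dimension, suppose that $u_0$ approaches a tangent cone at a square-Dini rate. Then a singular characteristic exists for {\em every} Hamiltonian exactly when (S) holds. It exists for {\em no} $C^3$ Hamiltonian exactly when (S) fails and the cone is convex (Theorem \ref{cone}). The square-Dini rate is optimal. We do not obtain a criterion covering all data for a fixed nonquadratic $H_0$ and $n\ge2$. Example \ref{planes} shows that every such Tonelli Hamiltonian $H(p)$ generates singularities from some datum for which no quadratic one does.

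Section 2 constructs the characteristics that we use. Section 3 contains the differential inequality on which the paper rests. The theorems are proved in Sections 4--6.

\section{Preliminaries and assumptions}

Our statements are local. As in the proof of \cite[Theorem 2]{ACS}, uniqueness in cones of dependence \cite[Theorem V.3]{CL} allows us to modify the data away from a given point $(t_0,x_0)$, and to modify $H$ for large $|p|$. We replace $H$ by
$$
H_\infty(p)+\chi_1(t,x)\chi_2(p)\big(H(t,x,p)-H(t_0,x_0,p)\big).
$$
Here $H_\infty$ equals $H(t_0,x_0,\cdot)$ on a large ball, and its Hessian lies between two positive multiples of $I$. The $\chi_i$ are cut-off functions, and $\chi_1$ has small support. If $H(t_0,x_0,\cdot)$ is quadratic, or of class $C^3$, we choose $H_\infty$ with the same property.

In the proofs we may thus assume that $\Omega=\R^n$, $T\le1$, $u_0$ is globally Lipschitz, $cI\le D_{pp}H\le CI$, and $H$ depends only on $p$ outside a compact set. The letters $c,C$ denote positive constants which may change from line to line. The solution is then Lipschitz and
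\begin{equation}\label{value}
u(t,x)=\min_{\xi(t)=x}\Big\{u_0(\xi(0))+\int_0^tL(s,\xi,\dot\xi)\,ds\Big\},
\end{equation}
where $L\in C^2$ is the Legendre transform of $H$.

A generalized characteristic is {\em classical} if $u$ is differentiable along it, except possibly at the endpoints. For $t>0$, let $\cP(t,x)$ be the set of limits of $D_xu$ along sequences of differentiability points tending to $(t,x)$. We recall some known facts. For (i) and (ii) see \cite[Chapters 3 and 6]{CS} and \cite[Propositions 1 and 2]{ACS}; part (iii) is \cite[Theorem 2]{ACS}.

\begin{proposition}\label{known}
{\bf (i)} The minimizers in \eqref{value} are the classical characteristics on $[0,t]$ ending at $x$. Together with the dual arc $\pi=D_vL(s,\xi,\dot\xi)$, they solve $\dot\xi=D_pH$, $\dot\pi=-D_xH$.\\
{\bf (ii)} $\cP(t,x)$ is the set of final values $\pi(t)$ of these dual arcs. Moreover $D_x^+u(t,x)=\co\cP(t,x)$ and
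$$
D^+u(t,x)=\co\{(-H(t,x,p),p):p\in\cP(t,x)\}.
$$
{\bf (iii)} The solution of the hamiltonian system with $\xi(0)=0$, $\pi(0)=p$ gives a classical characteristic on some interval $[0,\tau]$, $\tau>0$, if and only if $p\in\Dp$.
\end{proposition}

As in \cite{CY,KS,CCHW}, we measure a singularity by
$$
e(t,x)=\max\{-q-H(t,x,p):(q,p)\in D^+u(t,x)\}\ge0.
$$
By strict convexity, $e(t,x)=0$ exactly when $u$ is differentiable at $(t,x)$.

\begin{lemma}\label{defect}
Let $\gamma$ be a Lipschitz arc on a compact interval $I\subset]0,T[$. There is $\tau_0>0$ such that, if $[t,t+\tau]\subset I$ and $0<\tau\le\tau_0$, then
\begin{equation}\label{def}
\int_t^{t+\tau}L(s,\gamma,\dot\gamma)\,ds-\Big[u(s,\gamma(s))\Big]_t^{t+\tau}\ge\frac23\,\tau\,e(t,\gamma(t)).
\end{equation}
\end{lemma}

\begin{proof}
We may replace $\gamma$ on $[t,t+\tau]$ by an arc $\zeta$ of least action with the same endpoints. Its action is at most $C\tau$, and $D_xH$ is bounded. Hence its dual arc, and so $\dot\zeta$, is bounded and Lipschitz uniformly in $t,\tau$. Let $x=\zeta(t)$ and $v=\dot\zeta(t)$. For $p\in\cP(t,x)$ put $w=D_pH(t,x,p)-v$ and
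$$
\Delta(p)=H(t,x,p)+L(t,x,v)-p\cdot v=p\cdot w-L(t,x,v+w)+L(t,x,v).
$$
Then $\Delta(p)\ge c|w|^2$. With $\theta(s)=(s-t-\tau)w$, dynamic programming and semiconcavity give
$$
u(t+\tau,\zeta(t+\tau))\le u(t,x)-\tau p\cdot w+C\tau^2|w|^2+\int_t^{t+\tau}L(s,\zeta+\theta,\dot\zeta+w)\,ds.
$$
We expand the last integral by Taylor's formula with integral remainder. By the Euler-Lagrange equation, the linear term is $\tau D_vL(t,x,v)\cdot w$. Since $|\theta|\le\tau|w|$ and $D^2L$ is uniformly continuous on compact sets, the remainder is
$$
\tau\big[L(t,x,v+w)-L(t,x,v)-D_vL(t,x,v)\cdot w\big]+o(\tau)|w|^2 .
$$
So the left side of \eqref{def} is at least $\tau\Delta(p)-o(\tau)|w|^2\ge\frac23\tau\Delta(p)$. Finally, if $(q,p)=\sum\lambda_i(-H(t,x,p_i),p_i)\in D^+u(t,x)$, then
$$
\sum\lambda_i\Delta(p_i)=-q+L(t,x,v)-p\cdot v\ge-q-H(t,x,p).
$$
Thus $\max_{\cP(t,x)}\Delta\ge e(t,x)$.
\end{proof}

We construct characteristics by mollification, following \cite{Y,CY}. Let $u^\delta$ and $b^\delta$ be the space-time mollifications at scale $\delta$ of $u$ and of $D_pH(t,x,D_xu)$. The field used in those papers is
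$$
S^\delta(t,x)=D_pH(t,x,D_xu^\delta(t,x)).
$$
It is suited to preserving singularities, whereas the inequality of Section 3 requires a field close to $b^\delta$. To have both properties we define
$$
X^\delta(t,x)=\text{the point of $\overline B_t(b^\delta(t,x))$ nearest to }S^\delta(t,x).
$$
This point lies on the segment joining $b^\delta$ to $S^\delta$. A Lipschitz arc on $[t_0,t_1]\subset[0,T[$ is an {\em $X$-arc} if, on each $[t',t_1]$ with $t'>t_0$, it is a uniform limit of integral curves of $X^{\delta_j}$ for some $\delta_j\to0$. We define {\em $S$-arcs} in the same way. By Ascoli's theorem and a diagonal argument, arcs of both kinds start from every point, also when $t_0=0$. Both classes are closed under locally uniform limits.

As $(t',x',\delta)\to(t,x,0)$ with $t>0$, the cluster points of $Du^\delta(t',x')$ lie in $D^+u(t,x)$. Those of $b^\delta(t',x')$ lie in
$$
F(t,x)=\co D_pH(t,x,\cP(t,x)).
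$$
By Mazur's lemma, arcs of both kinds satisfy \eqref{gc}, and $X$-arcs satisfy
\begin{equation}\label{fil}
\dist\big(\dot\gamma(t),F(t,\gamma(t))\big)\le t\qquad\text{for a.e. }t.
\end{equation}
The next statement is the tool which replaces \cite{A} in our setting.

\begin{proposition}\label{persist}
Let $\gamma$ be an $X$-arc or an $S$-arc on $[t_0,t_1]$. If $u$ is differentiable at $(t_*,\gamma(t_*))$ for some $t_*>t_0$, then it is differentiable at $(t,\gamma(t))$ for all positive $t\in[t_0,t_*]$.
\end{proposition}

\begin{proof}
The fields $S^\delta$ and $b^\delta$ have the same limit as $(t,x,\delta)\to(t_*,\gamma(t_*),0)$. Hence $X^\delta=S^\delta$ near that point for small $\delta$. In a left neighbourhood of $t_*$, the arc $\gamma$ is therefore a limit of integral curves $\gamma_j$ of $S^{\delta_j}$. Let $e_j(t)$ be the value of $-\partial_tu^{\delta_j}-H(t,x,D_xu^{\delta_j})$ at $(t,\gamma_j(t))$. With $V_j=(1,\dot\gamma_j)$ we have
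\begin{gather*}
\frac d{dt}u^{\delta_j}(t,\gamma_j)=L(t,\gamma_j,\dot\gamma_j)-e_j,\\
\dot e_j=-D^2u^{\delta_j}V_j\cdot V_j-\partial_tH-D_xH\cdot\dot\gamma_j\ge-C,
\end{gather*}
where the bound comes from semiconcavity. Also $\limsup_je_j(t)\le e(t,\gamma(t))$ for every $t$, and $e(t_*,\gamma(t_*))=0$. A weak$^*$ limit $\hat e$ of a subsequence of $(e_j)$ thus satisfies
$$
\hat e(t)\le C(t_*-t),\qquad\hat e(t)\le e(t,\gamma(t))\qquad\text{a.e.}
$$
Set $I(\tau)=\int_{t_*-\tau}^{t_*}\hat e\,dt$. Lower semicontinuity of the action and Lemma \ref{defect} give, for small $\tau$,
$$
0\le\tfrac23\,\tau\,e(t_*-\tau,\gamma(t_*-\tau))\le I(\tau)\le C\tau^2 .
$$
In particular $\tau I'\le\frac32I$ a.e. The function $\tau^{-3/2}I(\tau)$ is then nonnegative and nonincreasing, and it tends to $0$ as $\tau\to0$. So it vanishes, and $u$ is differentiable along $\gamma$ in a left neighbourhood of $t_*$.

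Let $]t',t_*]$, $t'\ge t_0$, be the largest interval of this form on which $u$ is differentiable along $\gamma$. There $\gamma$ is classical, so the left side of \eqref{def} is zero. If $t'>0$, Lemma \ref{defect} gives $e(t',\gamma(t'))=0$. The first part of the proof then excludes $t'>t_0$.
\end{proof}

\begin{remark}\label{dich}
An $X$-arc or $S$-arc starting at time $0$ is therefore either a singular characteristic or classical for small times. Moreover, by attaching $S$-arcs, every singular characteristic can be prolonged within the singular set until its graph leaves every compact subset of $[0,T[\times\Omega$. The value of $\tau$ in our definition is thus immaterial.
\end{remark}

\section{A monotonicity inequality}

Let $L_0=L(0,0,\cdot)$. Fix $\Lambda$ larger than the speed of all generalized characteristics, and larger than $|DH_0(p)|$ for $|p|\le\Lip(u_0)+1$. To a generalized characteristic with $|\gamma(t)|\le\Lambda t$ we associate
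$$
z(t)=\gamma(t)/t,\qquad P(t)=DL_0(z(t)).
$$
We always write $P$ for $DL_0(z)$. Put $f_t(w)=u_0(tw)/t$ and
$$
J_t(z,w)=L_0(z)-L_0(z-w)-f_t(w),\qquad\Phi(t,z)=\max_wJ_t(z,w)\ge0 .
$$
There is $c_0>0$ such that
\begin{equation}\label{J}
P\cdot w-f_t(w)-C|w|^2\le J_t(z,w)\le P\cdot w-f_t(w)-2c_0|w|^2 .
\end{equation}

\begin{lemma}\label{incl}
For a suitable constant $C_0$, the sets
$$
W(t,z)=\{w:J_t(z,w)\ge\Phi(t,z)-C_0t\},\qquad|z|\le\Lambda,
$$
have the following properties.\\
{\bf (i)} If $p\in\cP(t,tz)$, then $z-DH_0(p)\in W(t,z)$.\\
{\bf (ii)} If $\gamma$ is an $X$-arc, or $H_0$ is quadratic, or $n=1$, then
\begin{equation}\label{I}
-t\dot z(t)\in\co W(t,z(t))\qquad\text{for a.e. }t.
\end{equation}
{\bf (iii)} If $H_0\in C^3$, then for a.e. $t$ there is a convex combination of points $w_i\in W(t,z(t))$ such that $|t\dot z+\sum\lambda_iw_i|\le C\big(t+\sum\lambda_i|w_i|^2\big)$.
\end{lemma}

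\begin{proof}
By \eqref{J}, the maximizers of $J_t(z,\cdot)$ are uniformly bounded, and so are the sets $W(t,z)$. Testing \eqref{value} with segments gives $u(t,tz)/t\le L_0(z)-\Phi(t,z)+Ct$. The minimizer with final momentum $p$ has velocity $DH_0(p)+O(t)$. It starts at $tw+O(t^2)$, where $w=z-DH_0(p)$. Hence $u(t,tz)/t=L_0(z)-J_t(z,w)+O(t)$, and (i) follows.

Next, $t\dot z=\dot\gamma-z$, and $D_pH(t,\gamma,p)=DH_0(p)+O(t)$ for bounded $p$. In each case of (ii), $\dot\gamma$ is within $Ct$ of $F(t,\gamma)$. This follows, respectively, from \eqref{fil}, from the fact that $DH_0$ is affine, and from the monotonicity of $D_pH$. So $-t\dot z$ is within $Ct$ of a convex combination of the points in (i). Translating these points by a common vector of size $O(t)$ changes $J_t$ by $O(t)$. We obtain (ii) by enlarging $C_0$.

For (iii), let $p_i\in\cP(t,\gamma)$ and $w_i=z-DH_0(p_i)$, so that $|p_i-P|\le C|w_i|$. Expanding $DH_0$ at $P$ we find
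$$
DH_0\Big(\sum\lambda_ip_i\Big)=z-\sum\lambda_iw_i+O\Big(\sum\lambda_i|w_i|^2\Big).
$$
Up to $O(t)$, the vector $\dot\gamma$ is a convex combination of such terms.
\end{proof}

We measure the distance between $P$ and a vector $p$ by the Fenchel gap $G$, and we introduce an error term $\Psi$:
\begin{gather*}
G(z,p)=L_0(z)+H_0(p)-p\cdot z,\\
\Psi(t,p)=\max_w\big[p\cdot w-f_t(w)-c_0|w|^2\big]\ge0.
\end{gather*}
We have $c|P-p|^2\le G(z,p)\le C|P-p|^2$ and $D_zG=P-p$. This use of conjugate functions is in the spirit of the Brezis-Ekeland principle \cite{BE} and of the theory of nonautonomous subgradient flows in \cite{ACC}. By \eqref{J},
\begin{equation}\label{point}
-(P-p)\cdot w\le\Psi(t,p)-\Phi(t,z)-c_0|w|^2+C_0t\qquad\text{for }w\in W(t,z).
\end{equation}
Whenever \eqref{I} holds, taking convex combinations gives our basic inequality: for a.e. $t$ and all $p$,
\begin{equation}\label{mono}
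t\,D_zG(z,p)\cdot\dot z\le\Psi(t,p)-\Phi(t,z)-c_0|t\dot z|^2+C_0t.
\end{equation}

The maximizers in the definition of $\Psi$ are bounded uniformly in $t$, for bounded $p$. Therefore
\begin{equation}\label{psi0}
\Psi(t,p)=0\quad\text{for small $t$, if }p\in\Dp .
\end{equation}
Suppose that $\Dp\ne\emptyset$, and that $\gamma$ starts from $0$ at time $0$ and satisfies \eqref{I}. Since $G$ is bounded along $\gamma$, integration of \eqref{mono} gives, for small $\tau$,
\begin{equation}\label{energy}
\int_0^\tau\big(\Phi(t,z(t))+|t\dot z(t)|^2\big)\frac{dt}t<\infty .
\end{equation}

The following rigidity property is the source of all our necessary conditions.

\begin{proposition}\label{rigid}
Let $\gamma$ be a generalized characteristic with $\gamma(0)=0$. Assume that \eqref{I} holds or that $H_0\in C^3$. If $P(t)$ has a cluster point $p\in\Dp$ as $t\to0$, then $\gamma$ is classical for small times.
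\end{proposition}

\begin{proof}
Let $g(t)=G(z(t),p)$. If \eqref{I} holds, then $\dot g\le C$ for small $t$, by \eqref{mono} and \eqref{psi0}. If $H_0\in C^3$, Lemma \ref{incl}(iii) and \eqref{point} give
$$
t\dot g\le(C|P-p|-c_0)\sum\lambda_i|w_i|^2+Ct,
$$
so $\dot g\le C$ as long as $g$ is below a fixed threshold. In both cases we integrate from times $t_j\to0$ with $g(t_j)\to0$, and find $g(t)\le Ct$ for small $t$. Let $\xi$ be the classical characteristic from $0$ whose dual arc satisfies $\pi(0)=p$. Then
\begin{equation}\label{d}
d(t):=|\gamma(t)-\xi(t)|\le Ct^{3/2}.
\end{equation}

Let $\zeta$ be any minimizer for $(t,\gamma(t))$, with dual arc $\tilde\pi$. Applying \eqref{point} to $w=z-DH_0(\tilde\pi(t))$ we get $c_0|w|^2\le|P-p||w|+C_0t$. Hence $\tilde\pi(t)\to p$ as $t\to0$, uniformly with respect to the choice of $\zeta$.

After a linear change of coordinates we may assume $D^2H_0(p)=I$. Put
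$$
\eta=\zeta-\xi,\qquad b=\tilde\pi(t)-\pi(t),\qquad N=|b|+d(t)/t,
$$
so that $N\to0$ as $t\to0$. Gronwall's lemma for the hamiltonian system gives $|\eta|+|\tilde\pi-\pi|\le CN$ on $[0,t]$. Using the system again we obtain, on $[0,t]$,
$$
\eta=O(tN),\qquad\tilde\pi-\pi=b+O(tN),\qquad\dot\eta=b+o(N).
$$
For any arc $\theta$ with $\theta=O(tN)$ and $\dot\theta=O(N)$, Taylor's formula yields
$$
\int_0^t\big(L(s,\xi+\theta,\dot\xi+\dot\theta)-L(s,\xi,\dot\xi)\big)ds
=\big[\pi\cdot\theta\big]_0^t+\frac12\int_0^t|\dot\theta|^2ds+o(tN^2).
$$
We compare $\theta=\eta$ with $\theta(s)=s\eta(t)/t$. The minimality of $\zeta$ gives
$$
u_0(\eta(0))-p\cdot\eta(0)+\frac t2|b|^2\le\frac{d^2}{2t}+o(tN^2).
$$
Since $p\in\Dp$, we have $u_0(\eta(0))-p\cdot\eta(0)\ge-Ct^2N^2$. Therefore $|b|\le(1+o(1))d/t$. By Proposition \ref{known}(ii), the whole set $D_x^+u(t,\gamma(t))$ lies within $(1+o(1))d/t$ of $\pi(t)$. Now \eqref{gc} gives $\dot d\le\frac54d/t$ for a.e. small $t$. Thus $t^{-5/4}d(t)$ is nonincreasing, and by \eqref{d} it vanishes.
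\end{proof}

\section{Generation of singularities for general Hamiltonians}

For $p\in\R^n$ and large $k$ we set
$$
\beta_k(p)=\max_{|y|\le r_k}\frac{p\cdot y-u_0(y)}{r_k},\qquad
D^-_2=\Big\{p:\sum_k\beta_k(p)^2<\infty\Big\}.
$$
The $\beta_k$ are one-sided analogues of the numbers of Jones \cite{J}. Clearly $\Dp\subset D_2^-\subset D^-$.

\begin{theorem}\label{suff}
Assume {\rm (H)} and {\rm (U$_0$)}.\\
{\bf (i)} If $\Dp=\emptyset$, a singular characteristic starts from $0$.\\
{\bf (ii)} For every $p\in\overline{D^-_2}\setminus\Dp$, a singular characteristic starts from $0$ with initial velocity $DH_0(p)$.
\end{theorem}

\begin{proof}
In case (i), any $X$-arc from $0$ is singular, by Remark \ref{dich} and Proposition \ref{known}(iii).

For (ii), let first $q\in D_2^-$. Considering the dyadic shell which contains $tw$, we see that for small $t$
$$
\Psi(t,q)\le\sum_{k\ge k_0}\Big(\beta_k(q)\frac{r_k}t-\frac{c_0}4\frac{r_k^2}{t^2}\Big)_+ .
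$$
The integral of the $k$-th term over $]0,\infty[$ with respect to $dt/t$ is $2\beta_k(q)^2/c_0$. So $\Psi(t,q)/t$ is integrable near $0$.

Put $v=DH_0(p)$, and take $X$-arcs $\gamma_j$ starting at $(t_j,t_jv)$, where $t_j\downarrow0$. A subsequence converges to an $X$-arc $\gamma$ with $\gamma(0)=0$. Integrating \eqref{mono} along $\gamma_j$ and passing to the limit, we get
$$
G(z(t),q)\le G(v,q)+\int_0^t\Psi(s,q)\frac{ds}s+C_0t\qquad\text{for every }q\in D_2^-.
$$
Hence $\limsup_{t\to0}|P(t)-q|\le C|p-q|$. Letting $q\to p$ we find $P(t)\to p$, that is, $\dot\gamma(0)=v$. Since $p\notin\Dp$, the arc is not classical for small times. By Remark \ref{dich} it is singular.
\end{proof}

In two situations this sufficient condition is also necessary.

\begin{theorem}\label{simple}
Assume {\rm (H)} and {\rm (U$_0$)}. Suppose either that $n=1$, or that $H_0$ is quadratic and $D^-$ has nonempty interior. Then a singular characteristic starts from $0$ if and only if {\rm (S)} holds.
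\end{theorem}

\begin{proof}
By Theorem \ref{suff}(i) we may assume $\Dp\ne\emptyset$. If $p$ is interior to the closed convex set $D^-$, then $u_0(y)\ge p\cdot y+c|y|-o(|y|)$, so $p\in\Dp$. If $n=1$ and $D^-$ has no interior, it is a single point. In all cases $\overline{\Dp}=D^-$, and (S) is sufficient by Theorem \ref{suff}(ii).

Now let $\Dp=D^-$, and let $\gamma$ be a generalized characteristic from $0$. It satisfies \eqref{I}. For each $p\in\Dp$, the bounded function $G(z(t),p)-C_0t$ is monotone near $0$, so it has a limit. We deduce that $z(t)$ converges. If $n=1$, its cluster set is an interval on which the strictly convex function $G(\cdot,p)$ is constant. If $\Dp$ has interior points, we use that $(p-q)\cdot z(t)$ converges for all $p,q\in\Dp$.

Let $\bar p=\lim_{t\to0}P(t)$, and suppose $\bar p\notin D^-$. Then there are $\kappa>0$ and nonzero $y_j\to0$ with $\bar p\cdot y_j-u_0(y_j)\ge2\kappa|y_j|$. For small $t$, \eqref{J} gives $\Phi(t,z(t))\ge\kappa a-Ca^2$, where $a=|y_j|/t$. Integrating and letting $j\to\infty$, we get
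$$
\int_0^\tau\Phi(t,z(t))\frac{dt}t\ge\int_0^{\kappa/C}(\kappa-Ca)\,da=\frac{\kappa^2}{2C}
$$
for every small $\tau$. This contradicts \eqref{energy}. Hence $\bar p\in\Dp$, and $\gamma$ is classical for small times by Proposition \ref{rigid}.
\end{proof}

\section{A necessary and sufficient condition}

A singular characteristic need not have an initial velocity. We now show that, for quadratic $H_0$, rolling sequences describe the possible behaviours of $P(t)$. The main point is to match times with spatial scales: the scale $r_k$ acts at a time of order $r_k/\ep_k$.

\begin{theorem}\label{main}
Assume {\rm (H)} and {\rm (U$_0$)}. Let $H_0$ be a quadratic polynomial, and let $\Dp\ne\emptyset$. The following properties are equivalent.\\
{\bf (i)} A singular characteristic starts from $0$.\\
{\bf (ii)} Some rolling sequence has no cluster point in $\Dp$.\\
{\bf (iii)} Some rolling sequence does not converge to a point of $\Dp$.
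\end{theorem}

\begin{proof}
Since $0\in Z_k$, conditions (R1) and (R2) remain true when the $\ep_k$ are increased. Clearly (ii) implies (iii).\smallskip

{\em (i) implies (ii).} Let $\gamma$ be a singular characteristic from $0$. It satisfies \eqref{I}, so by Proposition \ref{rigid} the function $P(t)$ has no cluster point in $\Dp$. It suffices to find $t_k\downarrow0$ such that $p_k=P(t_k)$ is a rolling sequence.

Let $\alpha(t)=\Phi(t,z(t))+|t\dot z(t)|^2$ and, with $\tau$ as in \eqref{energy}, define $\sigma(t)>0$ by
$$
\sigma(t)^2=t+\int_0^\tau\min\Big\{\frac st,\frac ts\Big\}\alpha(s)\frac{ds}s .
$$
Then
\begin{equation}\label{sigma}
\int_0^\tau\sigma(t)^2\frac{dt}t<\infty,\qquad
\lambda^{-1/2}\le\frac{\sigma(\lambda t)}{\sigma(t)}\le\lambda^{1/2}\quad\text{for }\lambda\ge1 .
\end{equation}
For $t\le\tau/4$ we have $\int_{t/4}^{4t}\alpha(s)\,ds/s\le4\sigma(t)^2$. Hence the oscillation of $P$ on $[t/4,4t]$ is at most $C\sigma(t)$. Also, there is $s\in[2t,4t]$ with $\Phi(s,z(s))\le C\sigma(t)^2$.

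Put $Q(w)=\frac12A^{-1}w\cdot w$, so that $J_t(z,w)=P\cdot w-f_t(w)-Q(w)$. For this $s$ and all $w$,
\begin{align*}
J_t(z(t),w)&=\frac stJ_s\Big(z(s),\frac tsw\Big)+(P(t)-P(s))\cdot w-\Big(1-\frac ts\Big)Q(w)\\
&\le C\sigma(t)^2-\tfrac14Q(w).
\end{align*}
Since $t\le\sigma(t)^2$, there is a constant $M$ such that
\begin{equation}\label{small}
\Phi(t,z(t))\le C\sigma(t)^2,\qquad|w|\le M\sigma(t)\quad\text{for }w\in W(t,z(t)).
\end{equation}

By \eqref{sigma}, the function $t\sigma(t)$ is continuous and strictly increasing, and it tends to $0$ with $t$. For large $k$ define $t_k$ by $Mt_k\sigma(t_k)=r_k$, and set $\sigma_k=\sigma(t_k)$. Again by \eqref{sigma}, we have $2^{2/3}\le t_k/t_{k+1}\le4$ and $\sum\sigma_k^2<\infty$. We check (R1) and (R2) with $\ep_k$ a large multiple of $\sigma_k$.

If $|y|\le r_k$, then \eqref{small} gives
$$
p_k\cdot y-u_0(y)\le t_k\big(\Phi(t_k,z(t_k))+Q(y/t_k)\big)\le Ct_k\sigma_k^2\le C\sigma_kr_k,
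$$
which is (R1). Next, let $t\in[t_{k+1},t_k]$ and $y\in tW(t,z(t))$. Then $|y|\le r_k$ by \eqref{small}, and
$$
u_0(y)-p_k\cdot y\le C_0t^2+|P(t)-p_k|\,r_k\le C\sigma_kr_k .
$$
So $y\in Z_k$. By \eqref{I} it follows that $-t^2\dot z(t)\in\co Z_k$ a.e. on $[t_{k+1},t_k]$. Now (R2) follows from
$$
A(p_{k+1}-p_k)=\int_{t_{k+1}}^{t_k}\big(-t^2\dot z(t)\big)\frac{dt}{t^2},\qquad
\int_{t_{k+1}}^{t_k}\frac{dt}{t^2}\le\frac3{t_k}=\frac{3M\sigma_k}{r_k}.
$$

{\em (iii) implies (i).} Let $(p_k)_{k\ge k_0}$ be a rolling sequence as in (iii). We have $|p_k|\le\Lip(u_0)+\ep_k$ and $|p_{k+1}-p_k|\le C\ep_k$. Replacing $\ep_k$ by $\sup_j2^{-|j-k|/2}\ep_j$, which is still square summable, we may assume
$$
2^{-1/2}\le\ep_{k+1}/\ep_k\le2^{1/2}.
$$
We claim that there is $C_1$ such that, for $p$ on the segment $[p_k,p_{k+1}]$,
\begin{equation}\label{growth}
p\cdot y-u_0(y)\le C_1\ep_k\big(r_k+|y|^2/r_k\big)\qquad\text{for }|y|\le r_{k_0}.
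\end{equation}
For $|y|\le r_k$ this follows from (R1). If $r_{j+1}<|y|\le r_j$ with $j<k$, then (R1) at scale $r_j$ bounds the left side by
$$
(\ep_j+|p-p_j|)r_j\le Cr_j\sum_{i=j}^k\ep_i\le C2^{(k-j)/2}\ep_kr_j\le4C\ep_k|y|^2/r_k .
$$
This proves the claim.

Fix $M\ge\max\{3,C_1/c_0\}$ and set $t_k=r_k/(M\ep_k)$. Then $\sqrt2\le t_k/t_{k+1}\le2\sqrt2$. Let $p(t)$ be affine in $\log t$ on each $[t_{k+1},t_k]$, with $p(t_k)=p_k$. On this interval $M\ep_k\le r_k/t\le3M\ep_k$. For large $k$, \eqref{growth} applies to $y=tw$ whenever $w$ is a maximizer in the definition of $\Psi(t,p(t))$. It gives
\begin{equation}\label{psik}
\Psi(t,p(t))\le3C_1M\ep_k^2 .
\end{equation}
By (R2), we can write $tA\dot p(t)=-\kappa\sum\mu_iw_i$. Here the sum is a convex combination, $tw_i\in Z_k$, and
$$
0<\kappa=\frac{\ep_kt}{r_k\log(t_k/t_{k+1})}\le\frac3M\le1 .
$$
Since $tw_i\in Z_k$, we have $|w_i|\le C\ep_k$ and $f_t(w_i)-p(t)\cdot w_i\le C\ep_k^2$. Hence, for any $z$, \eqref{J} gives $(P-p(t))\cdot w_i\le\Phi(t,z)+C\ep_k^2$. As $D_pG=A(p-P)$, we obtain
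\begin{equation}\label{tilt}
t\,D_pG(z,p(t))\cdot\dot p(t)=\kappa\sum\mu_i(P-p(t))\cdot w_i\le\Phi(t,z)+C\ep_k^2 .
\end{equation}
We add \eqref{mono} and \eqref{tilt}, and use \eqref{psik}. The terms $\Phi$ cancel, so along any $X$-arc with $|z|\le\Lambda$
$$
t\frac d{dt}G(z(t),p(t))\le C\ep_k^2+C_0t\qquad\text{a.e. on }[t_{k+1},t_k].
$$
Take $X$-arcs starting at $(t_j,t_jDH_0(p_j))$, where $G=0$, and let $j\to\infty$ along a subsequence. The limit is an $X$-arc $\gamma$ with $\gamma(0)=0$ and
$$
G(z(t_k),p_k)\le C\sum_{i\ge k}\ep_i^2+C_0t_k\longrightarrow0 .
$$
If $\gamma$ were classical for small times, then $P(t)$, and hence $p_k$, would converge to a point of $\Dp$. By Remark \ref{dich}, $\gamma$ is singular.
\end{proof}

In particular, for quadratic $H_0$ the answer to (Q) depends on $H$ only through $A$. It does not change if a Lipschitz function of size $O(|y|^2)$ is added to $u_0$. The next example shows that (S) is not necessary in general, and that the answer does depend on $A$.

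\begin{example}\label{spiral}
Let $R_\theta$ be the rotation by $\theta$ in the first two coordinates. Let $K$ be the segment $[0,e_1]$ if $n=2$, and
$$
K=\{(a,0,b):0\le a\le1,\ |b|\le a(1-a)/2\}\qquad\text{if }n=3.
$$
For $0<|y|<1/2$ set
$$
u_0(y)=\max_{p\in K}\,(R_{\theta(|y|)}p)\cdot y,\qquad\theta(r)=|\log r|^{1/3}.
$$
This function is nonnegative, and it is Lipschitz because $r\theta'(r)$ is bounded. The angles $\theta_k=\theta(r_k)$ tend to infinity, with increments $\delta_k$ of order $k^{-2/3}$. Let $h_k$ be the support function of $K_k=R_{\theta_k}K$. For $0<|w|\le1$ we have $|\theta(r_k|w|)-\theta_k|\le C\delta_k\log(1/|w|)$, and so $|f_{r_k}(w)-h_k(w)|\le C\delta_k$.

It follows that $\dist(p,K_k)\to0$ for $p\in D^-$. Since $K\cap R_\pi K=\{0\}$, we get $\Dp=D^-=\{0\}$. Moreover, as $\sum\delta_k^2<\infty$ and $h_k$ is convex, $(p_k)$ is rolling if and only if there are square summable $\ep_k>0$ and vectors $|w_k|\le1$ with
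$$
\dist(p_k,K_k)\le\ep_k,\quad A(p_{k+1}-p_k)=\ep_kw_k,\quad h_k(w_k)\le p_k\cdot w_k+\ep_k .
$$

If $A=I$, then $p_k=R_{\theta_k}e_1$ is rolling with $\ep_k=C\delta_k$. Indeed, the direction of $p_{k+1}-p_k$ is within $\delta_k$ of $R_{\theta_k}e_2$, which is orthogonal to $K_k$. So a singular characteristic starts from $0$, although (S) fails.

Now let $n=3$, and let $A$ be positive definite with $Ae_3=e_1+e_3$. Suppose that some rolling sequence stays away from $0$ for large $k$. The bounded numbers $N_k=\frac12Ap_k\cdot p_k$ satisfy
$$
N_{k+1}-N_k\ge\ep_kp_k\cdot w_k\ge\ep_kh_k(w_k)-\ep_k^2 .
$$
Since $h_k\ge0$, the series $\sum\ep_kh_k(w_k)$ converges. Choose $q_k\in K_k$ with $|q_k-p_k|\le\ep_k$; then $q_k\cdot w_k\ge-2\ep_k$. If $(a,0,b)\in K$, then $(a/2,0,b/2\pm a^2/8)\in K$. Thus $q_k/2\pm ce_3\in K_k$ for a fixed $c>0$ and large $k$, and
$$
c|w_k\cdot e_3|\le h_k(w_k)+\ep_k .
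$$
Therefore $\sum\ep_k|w_k\cdot e_3|<\infty$, and $Ap_k\cdot e_3=p_k\cdot(e_1+e_3)$ converges. But $(p_k)$ has nonzero cluster points both in $K$ and in $R_\pi K$, and at those points $p\cdot(e_1+e_3)$ has opposite signs. This is a contradiction. For this $A$, no singular characteristic starts from $0$.
\end{example}

\section{Initial data with a tangent cone}

We finally consider data satisfying the following condition.\medskip

{\bf (C)} There is a function $h$, positively homogeneous of degree one, such that the numbers $\omega_k=\sup_{|y|\le r_k}|u_0(y)-h(y)|/r_k$ satisfy $\sum\omega_k^2<\infty$.\medskip

This holds, for instance, for every function obtained from finitely many $C^{1,\alpha}$ functions by taking maxima and minima. Under (C) we have $f_t\to h$ locally uniformly, $h$ is Lipschitz, and $D^-=\{p:p\cdot w\le h(w)\text{ for all }w\}$.

\begin{theorem}\label{cone}
Let $u_0$ satisfy {\rm (U$_0$)} and {\rm (C)}, and consider Hamiltonians satisfying {\rm (H)}.\\
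{\bf (i)} If {\rm (S)} holds, a singular characteristic starts from $0$ for every $H$.\\
{\bf (ii)} Suppose that {\rm (S)} fails. If $H_0$ is quadratic, or if $h$ is convex and $H_0\in C^3$, then every generalized characteristic from $0$ is classical for small times.\\
{\bf (iii)} If $h$ is not convex, there is a $C^\infty$ Hamiltonian $H=H(p)$ for which a singular characteristic starts from $0$.
\end{theorem}

\begin{proof}
For $p\in D^-$ we have $\beta_k(p)\le\omega_k$. So $D_2^-=D^-$, and (i) follows from Theorem \ref{suff}.

For (ii), let $\gamma$ be a generalized characteristic from $0$. We claim that $\liminf_{t\to0}\Phi(t,z(t))=0$. For quadratic $H_0$ this follows from \eqref{energy}. If $h$ is convex, then $J_t$ converges locally uniformly to a function which is uniformly concave in $w$. Hence the diameter of $W(t,z(t))$ tends to $0$. By Lemma \ref{incl}(i), so does that of $D_x^+u(t,\gamma(t))$, and $-t\dot z$ is within $o(1)$ of $W(t,z)$. For $p\in\Dp$, \eqref{point} now gives $t\frac d{dt}G(z,p)\le-\Phi(t,z)+o(1)$. The claim follows because $G$ is bounded.

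By the claim and \eqref{J}, some cluster point $\bar p$ of $P(t)$ satisfies $\bar p\cdot w-h(w)\le C|w|^2$ for all $w$. By homogeneity, $\bar p\in D^-=\Dp$. Proposition \ref{rigid} gives (ii).

For (iii), associate with a convex function $L=L(v)$ the functions
$$
U(z)=\inf_w\,[h(w)+L(z-w)],\qquad E=L-U.
$$
We choose $L$ so that $E$ has a positive local minimum, and then trap an $S$-arc near it.\smallskip

{\em Step 1: a positive local minimum.} Take $a,b$ such that
$$
\varphi(s)=h(a+s(b-a))-(1-s)h(a)-sh(b)
$$
is positive at $s=1/2$. After a small translation of the segment $[a,b]$, the function $h$ is differentiable at almost all of its points. The Lipschitz function $\varphi$ maps the exceptional parameters, and the set $\{\varphi'=0\}$, onto a null set. Choose $\ell\in]0,\varphi(1/2)[$ outside this set.

Let $w_1,w_2\in[a,b]$ correspond to the endpoints of a component of $\{s\in[0,1]:\varphi(s)>\ell\}$, and let $p_i=Dh(w_i)$. On $[w_1,w_2]$ the graph of $h$ lies above its chord, and it is not tangent to the chord at either end. Since $p_i\cdot w_i=h(w_i)$, this gives $p_1\cdot w_2>h(w_2)$ and $p_2\cdot w_1>h(w_1)$.

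Set $\bar p=(p_1+p_2)/2$ and $g(w)=\bar p\cdot w-h(w)$. Then $g(w_i)>0$ and $Dg(w_1)=-Dg(w_2)$. Rescale each $w_i$ so that $g(w_i)=1$. By homogeneity, $g(\lambda_1w_1+\lambda_2w_2)\le\lambda_1+\lambda_2$ for $\lambda_i\ge0$. Hence $g\le1$ on $\co(\overline B_\rho(0)\cup\{w_1,w_2\})$, where $\rho=1/\Lip(g)$. The gauge $\mu$ of this convex body satisfies $g\le\mu$ and $\mu(w_i)=1$. Take
$$
L(v)=\bar p\cdot v+\psi(\mu(-v)),\qquad\psi(s)=\max\{s/2,\,2s-3/2\}.
$$
Then
$$
E(z)=\psi(\mu(-z))+\max_w\big[g(w)-\psi(\mu(w-z))\big],
$$
and the bracket tends to $-\infty$ as $|w|\to\infty$. We have $E(0)=1/2$. The choices $w=w_i+z$ give $E(z)\ge\frac12+\frac12\mu(-z)-o(|z|)$. So $0$ is a strict local minimum point of $E$.\smallskip

{\em Step 2: smoothing.} Replace $L$ by its mollification at scale $\ep$ plus $\ep|v|^2$. The new function is smooth and uniformly convex, with bounded Hessian. As $\ep\to0$, the corresponding $E$ converges locally uniformly to the previous one. For small $\ep$ it thus has a local minimum point $z_*$ with $E(z_*)>0$. Now $U$ is semiconcave. Since $E(z_*)>0$, for $z$ near $z_*$ the optimal velocities $z-w$ stay away from $z_*$.

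Add to $L$ the function $\eta\chi(v)\sqrt{|v-z_*|^2+\kappa^2}$. Here $\chi\ge0$ is a smooth cut-off function with small support, equal to $1$ near $z_*$. This does not change $U$ near $z_*$. For small $\eta>0$, uniform convexity is preserved for all $\kappa\in]0,1]$. The added term has Hessian $(\eta/\kappa)I$ at $z_*$. For small $\kappa$, therefore, $E$ is positive and strictly convex near a closed ball $B$ centred at $z_*$, with minimum at $z_*$. Let $H$ be the Legendre transform of this $L$.\smallskip

{\em Step 3: trapping.} By Hopf's formula, $\Phi(t,z)=L(z)-u(t,tz)/t$. Moreover $\Phi(t,\cdot)\to E$ uniformly on $B$. Fix $m$ with $E(z_*)<m<\min_{\partial B}E$. We claim that, for small $t$,
\begin{equation}\label{trap}
(DL(z)-p)\cdot(DH(p)-z)+\Big[\frac{u(t,tz)}t-q-p\cdot z\Big]<0
\end{equation}
whenever $z\in B$, $\Phi(t,z)=m$ and $(q,p)\in D^+u(t,tz)$.

If not, pass to the limit along a sequence of counterexamples with $t\to0$. The limit $z$ satisfies $E(z)=m$. By Proposition \ref{known}(ii), the limit $(q,p)$ is a convex combination of pairs $(-H(p'),p')$, where $p'=DL(z-w')$ and $w'$ is optimal for $U(z)$. Varying $w'$ along its ray gives $h(w')=p'\cdot w'$. Hence $U(z)=p'\cdot z-H(p')$, and the bracket in \eqref{trap} tends to $0$. Each $p'$ lies in $D^+U(z)$, so $DL(z)-p$ is a subgradient of $E$ at $z$. It is nonzero because $z\ne z_*$. The first term in \eqref{trap} thus has a negative limit. This contradiction proves the claim.

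Choose $\tau$ such that, for $t\le\tau$, the claim holds, $\Phi(t,\cdot)>0$ on $B$, and $\Phi(t,z_*)<m<\min_{\partial B}\Phi(t,\cdot)$. Let $0<s<\tau$ and $\Phi^\delta(t,z)=L(z)-u^\delta(t,tz)/t$. Along an integral curve of $S^\delta$, the quantity $t\frac d{dt}\Phi^\delta(t,z(t))$ equals the left side of \eqref{trap}, with $u^\delta$ and $Du^\delta$ in place of $u$ and $(q,p)$. By compactness, for small $\delta$ it is negative at the points of $[s,\tau]\times B$ where $\Phi^\delta=m$. So the integral curve from $(s,sz_*)$ satisfies $\Phi^\delta<m$ and $z(t)\in B$ up to time $\tau$.

Letting $\delta\to0$ and then $s\to0$, we obtain an $S$-arc from $0$ with $z(t)\in B$, and hence $\Phi(t,z(t))>0$. Along a classical characteristic from $0$ we have $\Phi=0$. By Remark \ref{dich}, the arc is singular.
\end{proof}

The rate required in (C) cannot be replaced by any weaker modulus.

\begin{example}\label{cusp}
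Let $n=2$ and let $H_0$ be quadratic. Let $\omega:[0,\infty[\to[0,1]$ be continuous and nondecreasing, with $\omega(0)=0$ and $\limsup_{r\to0}\omega(r)/r=\infty$. Set
$$
u_0(y)=\big(|y_1|-\varphi(|y_2|)\big)_+,\qquad\varphi(r)=\int_0^r\omega(s)\,ds .
$$
With $h(y)=|y_1|$ we have $\omega_k\le\omega(r_k)$, and $D^-=[-1,1]\times\{0\}$. The datum is nonnegative and vanishes at the four points $(\pm\varphi(r),\pm r)$. Since $\varphi(r)\ge\frac r2\omega(\frac r2)$, we get $\Dp=\{0\}$. So (S) holds.

If $\sum\omega(r_k)^2<\infty$, a singular characteristic starts from $0$ by Theorem \ref{cone}(i). Suppose instead that the series diverges, and let $p_k=(a_k,b_k)$ be a rolling sequence. Testing (R1) at the four points with $r=r_{k+1}$ gives
$$
\tfrac14|a_k|\,\omega(r_{k+2})+\tfrac12|b_k|\le\ep_k .
$$
Hence $b_k\to0$ and $\liminf|a_k|=0$. Thus $0$ is a cluster point of every rolling sequence. By Theorem \ref{main}, no singular characteristic starts from $0$.
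\end{example}

Finally, among Tonelli Hamiltonians $H(p)$ with $n\ge2$, only the quadratic ones satisfy the conclusion of Theorem \ref{cone}(ii) for all cones.

\begin{example}\label{planes}
Let $n\ge2$, and let $H=H(p)$ satisfy (H) and be superlinear and not quadratic. Then the image under $DH$ of some segment $[p_1,p_2]$ is not contained in a line. Otherwise, $DH(q+w)-DH(q)$ would always be parallel to $D^2H(q)w$. The function $w\mapsto H(q+w)-DH(q)\cdot w$ would be constant on the ellipsoids $D^2H(q)w\cdot w=\text{const}$, and hence even. This would give $D^2H(q+w)=D^2H(q-w)$ for all $q,w$.

By strict convexity, the points $v_i=DH(p_i)$ lie strictly on opposite sides of the hyperplane
$$
\{z:p_1\cdot z-H(p_1)=p_2\cdot z-H(p_2)\}.
$$
So this hyperplane contains a point $z\in\co DH([p_1,p_2])$ which is off the line through $v_1$ and $v_2$. The vectors $w_i=z-v_i$ are linearly independent. Choose $p_0$ with $p_0\cdot w_i=p_i\cdot w_i$ for $i=1,2$, and set
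$$
u_0(y)=\max\big\{p_0\cdot y,\ \min\{p_1\cdot y,p_2\cdot y\}\big\}.
$$
Condition (C) holds, and $p_0\in\Dp=D^-$, so (S) fails. By comparison, $u(t,x)\ge\min_{i=1,2}(p_i\cdot x-tH(p_i))$. On the other hand,
$$
u_0(tw_i)+tL(v_i)\le t\big(p_i\cdot z-H(p_i)\big),\qquad i=1,2.
$$
Thus both points $tw_i$ are minimizers in Hopf's formula at $(t,tz)$, and $[p_1,p_2]\subset D_x^+u(t,tz)$. Hence $\gamma(t)=tz$ is a singular characteristic starting from $0$. By Theorem \ref{cone}(ii), there is none for this datum when the Hamiltonian is quadratic.
\end{example}

\end{document}
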